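\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs}
\usepackage[ruled,section]{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathcal I}
\newcommand{\U}{\mathcal U}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\otilde}{\widetilde O}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\en}{en}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Val}{Val}

\title{Signed Unfolding:\\An Aspect-Ratio-One Reduction for\\Dynamic Weighted Matching in General Graphs}
\author{Claude}
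\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen (2026) reduced dynamic approximate maximum weight matching from polynomial
aspect ratio to aspect ratio $O(\eps^{-1})$, and proved this optimal for
reductions that only solve weight windows. We lower the aspect ratio to one.
Our reduction turns weighted \emph{general} graphs into unweighted
\emph{bipartite} graphs with overhead $2^{\poly(1/\eps)}\polylog n$. It works
for value estimates and for explicit matchings, and it preserves partially
dynamic updates. A simpler variant reaches aspect ratio $1+\gamma$, for any
fixed $\gamma>0$, with overhead $\poly(\log n,1/\eps)$.

The main tool is a replacement for graph unfolding that accounts for odd
cycles. Up to a small error, the optimum weight of a general graph is an affine
function of the difference between the matching numbers of two bipartite gadget
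graphs. As an application, for every fixed $\eps$ we maintain a
$(1\pm\eps)$-approximation to the maximum matching weight of a fully dynamic
general graph in $(m+n)^{1/2-\Omega_\eps(1)}$ worst-case update time. Truly
sublinear update time was previously known for unweighted graphs and for
weighted bipartite graphs.
\end{abstract}
\tableofcontents
\newpage

\section{Introduction}

Let $G=(V,E,w)$ be a graph with $n$ vertices, at most $m$ edges, and positive
edge weights. We write $\mu_w(G)$ for the weight of a \emph{maximum-weight
matching} (MWM) and $\mu(G)$ for the size of a \emph{maximum-cardinality
matching} (MCM). The \emph{aspect ratio} of $G$ is its largest weight divided by
its smallest.\footnote{Input weights lie in a fixed interval $[1,R]$ with
$R=\poly(n)$. The exponent in $\polylog n$ is always an absolute constant, and
$\otilde(\cdot)$ hides powers of $\log(1/\eps)$.}
A dynamic algorithm processes edge insertions and deletions. It is
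\emph{incremental} or \emph{decremental} if it supports only one of the two. In
the \emph{value setting} it maintains a $(1\pm\eps)$-approximation of
$\mu_w(G)$. In the \emph{explicit setting} it maintains a $(1-\eps)$-MWM, that
is, a matching of weight at least $(1-\eps)\mu_w(G)$, and reports every change
to it.

Fast dynamic algorithms are often found for unweighted graphs first, so it is
useful to remove weights in a black-box way. The reduction of \cite{SW17} does
this at the price of a factor two in the approximation. Reductions that lose
only a factor $1-\eps$ begin by shrinking the aspect ratio. It was brought down
to $\eps^{-O(1/\eps)}$ in \cite{GP13}, to $\otilde(\eps^{-2})$ in the explicit
setting in \cite{BCD25}, and to $O(\eps^{-1})$ in both settings by
Chen~\cite{Che26a}. Chen also showed that $\Omega(\eps^{-1})$ is necessary if one
only combines optimal values, or arbitrary optimal matchings, of weight windows.

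In bipartite graphs, the remaining weights can be removed by graph
unfolding~\cite{KLST01,BDL21}. Unfolding fails on odd cycles: a triangle with
weights $2$ unfolds to a hexagon, whose matching number is $3$. For general
graphs, Bernstein and Chen~\cite{BC26} gave a different reduction to bipartite
MCM, and Chen~\cite{Che26b} recently lowered its overhead to
$\otilde(\eps^{-4})$. Both reductions inspect the matching returned by the MCM
algorithm in order to choose its next updates. They therefore cannot use an
algorithm that only estimates $\mu$, such as the truly sublinear algorithm of
Bhattacharya, Kiss, and Saranurak~\cite{BKS23}. They also undo their own
updates, so they cannot use an amortized partially dynamic algorithm.

Can weights be removed from general graphs altogether, even when only values
are available? We show that they can, and that the resulting graphs may even be
taken bipartite.

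\begin{theorem}[Aspect ratio one]\label{thm:main}
For every $0<\eps\le1/2$ there are $\delta=2^{-\poly(1/\eps)}$ and
$\Gamma=2^{\poly(1/\eps)}\polylog n$ for which the following holds in both the
value setting and the explicit setting. Suppose that a dynamic algorithm for
unweighted bipartite graphs achieves accuracy $\delta$ with initialization time
$\I(n,m,\delta)$ and update time $\U(n,m,\delta)$. Then a dynamic algorithm for
general graphs of aspect ratio $\poly(n)$ achieves accuracy $\eps$ with
initialization time $\Gamma\cdot(\I(\Gamma n,\Gamma(m+n),\delta)+m+n)$ and update
time
\[
 \Gamma\cdot\U\bigl(\Gamma n,\Gamma(m+n),\delta\bigr).
\]
Incremental and decremental updates are preserved. Worst-case update time is
preserved in the value setting, and the bound is amortized in the explicit
setting. The reduction makes one random choice in advance, which with high
probability is good for all graphs simultaneously.
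\end{theorem}

In particular, correctness against an adaptive adversary is preserved. If the
aspect ratio may slightly exceed one, an elementary gadget in the same framework
gives polynomial overhead.

\begin{theorem}[Aspect ratio $1+\gamma$]\label{thm:near}
Let $0<\gamma\le1/2$. If the given algorithm handles weighted general graphs of
aspect ratio $1+\gamma$, then the conclusion of Theorem~\ref{thm:main} holds with
$\delta=\gamma\cdot\poly(\eps)$ and $\Gamma=\poly(\log n,1/\eps)$.
\end{theorem}

\begin{center}\small
\begin{tabular}{@{}lllll@{}}
\toprule
Reduction & Input & Target & Setting & Multiplicative overhead\\
\midrule
\cite{Che26a} & general & aspect ratio $O(\eps^{-1})$ & both & $\otilde(1)$\\
\cite{Che26a} & bipartite & unweighted bipartite & both & $\otilde(\eps^{-2})$\\
\cite{Che26b} & general & unweighted bipartite & explicit, fully dynamic & $\otilde(\eps^{-4})$\\
\midrule
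Theorem~\ref{thm:near} & general & aspect ratio $1+\gamma$ & both & $\poly(\log n,1/\eps)$\\
Theorem~\ref{thm:main} & general & unweighted bipartite & both & $2^{\poly(1/\eps)}\polylog n$\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{Signed unfolding.}
A \emph{$K$-graph} is a loopless multigraph with weights in
$\{1/K,2/K,\dots,1\}$ in which parallel edges have distinct weights. A
\emph{substitution} $\phi$ on $V=[n]$ consists of disjoint graphs $\phi_v$ for
$v\in V$, and a set $\phi_e$ of edges between $\phi_u$ and $\phi_v$ for every
possible weighted edge $e=uv$. The graph $\phi(G)$ is the union of all $\phi_v$
and of the sets $\phi_e$ with $e\in G$. The \emph{width} of $\phi$ is the largest
number of vertices in any $\phi_v$. Graph unfolding is a substitution. For
general graphs we use two substitutions and subtract.

\begin{lemma}[Signed Unfolding]\label{lem:signed}
For all integers $n\ge2$ and $K\ge5$ there are substitutions $\phi^+,\phi^-$ with
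unweighted bipartite images, and integers $s\ge1$ and $o$, such that every
$K$-graph $G$ on $[n]$ satisfies
\[
 \left|\frac{\mu(\phi^+(G))-\mu(\phi^-(G))-o}{s}-\mu_w(G)\right|\le\frac{7n}{K}.
\]
Both widths are at most $Ps$, where $P=2^{\poly(K)}$ is independent of $n$ and
$s\le2^{\poly(K)}\polylog n$. Each $\phi^\pm_v$ and $\phi^\pm_e$ can be computed
deterministically in time $2^{\poly(K)}\polylog n$.
\end{lemma}

The proof has three steps. First, we estimate $\mu_w(G)$ by an adaptive
procedure with $K^2$ phases. Each phase solves a regularized vertex cover problem
and runs a local algorithm on the uncovered edges, which form a graph of bounded
degree. Second, we encode the entire procedure in one fractional vertex cover
problem. Later steps get geometrically smaller costs, so they barely affect
earlier ones. Slightly raising the cost of the output variables then changes the
optimum in proportion to the estimate. Third, we convert the two cover problems
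into bipartite matching instances.

\paragraph{From values to matchings.}
The explicit setting follows from the value setting. Take near-maximum matchings
in the gadget graphs, and let $G'\subseteq G$ consist of the edges they use. The
gadget graphs of $G'$ have almost the same matching numbers as those of $G$.
Since Lemma~\ref{lem:signed} holds for \emph{every} graph, $\mu_w(G')$ is close to
$\mu_w(G)$. Moreover, $G'$ has low degree.

\paragraph{Tightness and limitations.}
The width in Lemma~\ref{lem:signed} must grow with $n$
(Section~\ref{sec:lower}). We do not know whether the dependence on $\eps$ in
Theorem~\ref{thm:main} can be made polynomial. Taking $K>14n$ makes
Lemma~\ref{lem:signed} exact on unweighted graphs, so logspace-computable gadgets
of polynomial width would reduce exact general matching size to bipartite
matching size in logspace. We know of no such reduction. Unlike the reduction of
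\cite{Che26a}, ours use random preprocessing and do not stay inside a given
subgraph-closed family. For explicit fully dynamic matching, \cite{Che26b}
remains much more efficient.

\paragraph{Applications.}
Together with \cite{BKS23}, Theorem~\ref{thm:main} maintains the MWM weight of a
general graph within $1\pm\eps$ in $(m+n)^{1/2-\Omega_\eps(1)}$ worst-case update
time. For $m\ge n$, this removes the bipartiteness assumption from
\cite[Corollary~3.5]{Che26a}. To our knowledge it is the first
$n^{1-\Omega_\eps(1)}$ bound for dense weighted general graphs. We also obtain a
truly subquadratic estimator in the adjacency matrix model. See
Section~\ref{sec:apps}.

\paragraph{Related techniques.}
Confining odd-set constraints to a sparse subgraph is a theme of
\cite{ABD22,Che26b}. Our procedure is an instance of dual
averaging~\cite{Nes09}, and its local algorithm adapts the packing method of
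\cite{AK09}. Simulating circuits with geometrically decreasing capacities goes
back to the P-completeness of maximum flow~\cite{GSS82}. Comparing two nearby
energy minima of a layered network with weak feedback appears in \cite{XS03}.
Differences of two linear programs were studied by Hertrich and
Loho~\cite{HL24}, and a recent preprint~\cite{VEF26} writes $\mu_w$ exactly as
such a difference, of polynomial size. Our setting requires more: both programs
must be unweighted bipartite matching problems, must change locally with $G$, and
must tolerate a relative error independent of $n$.

\section{Estimating the Weight from Vertex Duals}\label{sec:ideal}

In this section and the next, $G$ is a $K$-graph on $V=[n]$ with matching
polytope $\M_G$, and
\[
 \eta=K^{-3},\qquad T=K^2,\qquad \Delta=2K^4 .
\]
Degrees count parallel edges, and $z_+=\max\{z,0\}$. For $y\in\mathbb R^V$, define
the reduced weight of $e=uv$ and a penalized cover cost by
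\[
 w_y(e)=w(e)-y_u-y_v,\qquad \Psi(y)=\sum_v y_v+\eta\sum_e w_y(e)_+ .
\]
We first show that suitable vertex duals pay almost no penalty.

\begin{lemma}\label{lem:comparator}
There is $y^\circ\in[0,1]^V$ with
$\Psi(y^\circ)+w_{y^\circ}^\top x\le\mu_w(G)+n/K$ for all $x\in\M_G$.
\end{lemma}

\begin{proof}
By Edmonds' theorem~\cite{Edm65}, there are $y_v\ge0$, and $z_S\ge0$ for odd sets
$S$ with $|S|\ge3$, such that $w_y(uv)\le\sum_{S\ni u,v}z_S$ on every edge and
$\sum_vy_v+\sum_Sz_S(|S|-1)/2=\mu_w(G)$. For each $S$ with $|S|>K$, add $z_S/2$ to
$y_v$ for all $v\in S$ and set $z_S=0$. This keeps the edge constraints and
multiplies the objective by at most $1+1/K$. Truncate $y$ at $1$, which also
keeps the constraints, and call the result $y^\circ$. Then
\[
 w_{y^\circ}^\top x\le\sum_Sz_S\frac{|S|-1}2,\qquad
 \sum_ew_{y^\circ}(e)_+\le\sum_Sz_S\,K\binom{|S|}2\le K^2\mu_w(G).
\]
Hence $\Psi(y^\circ)+w_{y^\circ}^\top x\le(1+2/K)\mu_w(G)$. Finally,
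$\mu_w(G)\le n/2$.
\end{proof}

For graphs of bounded degree we use the following rule, constructed in
Appendix~\ref{app:local}.

\begin{lemma}\label{lem:local}
There are integers $r,Q\le\poly(K)$, with $2K\mid Q$, and a rule that assigns a
point $x\in\M_H$ to every $K$-graph $H$ with weights $c$ and maximum degree at
most $\Delta$, such that:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $c^\top x\ge\mu_c(H)-4|V(H)|/K$, and every $x_e$ is a multiple of $2K/Q$;
\item the rule commutes with renaming vertices, and its values on the edges at
$v$ do not change if we keep only the edges with an endpoint within distance $r$
of $v$;
\item on the vertex set $[q]$, the rule is computed by an explicit Boolean
circuit of fan-in two and depth $\poly(K,\log q)$.
\end{enumerate}
\end{lemma}

Let $J$ be any positive integer. Put $W=JK$ and $\theta_k=(k-\frac12)/W$ for
$k\in[W]$. For a \emph{shift} $\sigma\in[J]$ and $0\le\ell<K$, the threshold
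$\theta_{\ell J+\sigma}$ lies strictly between $\ell/K$ and $(\ell+1)/K$. The
reduction never executes the following procedure; the gadgets will encode it.

\begin{algorithm}[H]
\caption{Dual Averaging with Local Responses}\label{alg:ideal}
\begin{algorithmic}[1]
\For{$t=1,\dots,T$}
 \State $A^t\gets\sum_{t'<t}a^{t'}$
 \State $y^t\gets$ the minimizer over $[0,1]^V$ of
  $F_t(y)=t\Psi(y)-\langle A^t,y\rangle+\frac K2\|y\|_2^2$
 \For{$\sigma\in[J]$}
  \State $\ell_v\gets|\{0\le\ell<K:\theta_{\ell J+\sigma}<y^t_v\}|$ and
   $\hat y_v\gets(\ell_v+2)/K$ for all $v$
  \State $H^{t,\sigma}\gets$ the edges with $w_{\hat y}(e)>0$, weighted by $w_{\hat y}$
  \State $x^{t,\sigma}\gets$ the point given by Lemma~\ref{lem:local} on $H^{t,\sigma}$
  \State $a^{t,\sigma}_v\gets\sum_{e\ni v}x^{t,\sigma}_e$ \Comment{the \emph{load} of $v$}
  \State $\lambda^{t,\sigma}_v\gets\hat y_v+\frac12\sum_{e\ni v}w_{\hat y}(e)x^{t,\sigma}_e$
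   \Comment{the \emph{share} of $v$}
 \EndFor
 \State $a^t\gets\frac1J\sum_\sigma a^{t,\sigma}$
\EndFor
\State \Return $\Val=\frac1{TJ}\sum_{t,\sigma,v}\lambda_v^{t,\sigma}$
\end{algorithmic}
\end{algorithm}

Since $|y^t_v-\ell_v/K|<1/K$, we have $y_v^t\le\hat y_v\le y_v^t+3/K$. Thus
$H^{t,\sigma}$ is a subgraph of
\[
 H^t=\{e:w_{y^t}(e)>0\}.
\]
Loads lie in $[0,1]$, shares lie in $[0,2]$, and both are multiples of $1/Q$. The
next lemma justifies the use of Lemma~\ref{lem:local}.

\begin{lemma}\label{lem:kkt}
For every $t$ there are $\xi_e\in[0,1]$, with $\xi_e=1$ if $w_{y^t}(e)>0$ and
$\xi_e=0$ if $w_{y^t}(e)<0$, whose sums $\xi_v=\sum_{e\ni v}\xi_e$ satisfy
\begin{equation}\label{eq:kkt}
 t\eta\xi_v\le t-A^t_v+Ky^t_v\ \text{ if }y_v^t<1,\qquad
 t\eta\xi_v\ge t-A^t_v+Ky^t_v\ \text{ if }y_v^t>0 .
\end{equation}
In particular, $H^t$ has maximum degree at most $\Delta$.
\end{lemma}

\begin{proof}
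These are the subgradient optimality conditions for $F_t$ on the box. A vertex
$v$ that meets $H^t$ has $y_v^t<1$, so its degree in $H^t$ is at most
$\xi_v\le(t+K)/(t\eta)\le\Delta$.
\end{proof}

\begin{lemma}\label{lem:val}
For every $J$, we have $|\Val-\mu_w(G)|\le5n/K$.
\end{lemma}

\begin{proof}
Fix $t$ and $\sigma$. We have
\begin{equation}\label{eq:shares}
 \sum_v\lambda_v^{t,\sigma}=\sum_v\hat y_v+w_{\hat y}^\top x^{t,\sigma}
 =w^\top x^{t,\sigma}+\sum_v\hat y_v(1-a_v^{t,\sigma}).
\end{equation}
Every matching of $G$ has weight at most
$\sum_v\hat y_v+\mu_{w_{\hat y}}(H^{t,\sigma})$. By Lemma~\ref{lem:local}(i), the
middle expression is therefore at least $\mu_w(G)-4n/K$.

For the upper bound, let $x^t\in\M_G$ be the average of $x^{t,\sigma}$ over
$\sigma$, and let $g_t(y)=\Psi(y)-\langle a^t,y\rangle$. The last expression in
\eqref{eq:shares} gives
\[
 \Val\le\frac1T\sum_t\bigl(w^\top x^t+g_t(y^t)\bigr)+\frac{3n}K .
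\]
Let $m_t$ be the minimum over the box of $\sum_{t'\le t}g_{t'}(y)+\frac K2\|y\|_2^2$,
so $m_0=0$. For $t\ge1$ this function equals $F_t(y)-\langle a^t,y\rangle$. Strong
convexity gives $F_t(y)\ge F_t(y^t)+\frac K2\|y-y^t\|_2^2$ on the box, and
$\|a^t\|_2^2\le n$. Hence
\[
 m_t\ge F_t(y^t)-\langle a^t,y^t\rangle-\frac n{2K}\ge m_{t-1}+g_t(y^t)-\frac n{2K}.
\]
Summing over $t$ and using $m_T\le\sum_tg_t(y^\circ)+Kn/2$, we get
$\frac1T\sum_tg_t(y^t)\le\frac1T\sum_tg_t(y^\circ)+n/K$. Finally,
$w^\top x^t+g_t(y^\circ)=\Psi(y^\circ)+w_{y^\circ}^\top x^t\le\mu_w(G)+n/K$ by
Lemma~\ref{lem:comparator}.
\end{proof}

\section{Signed Unfolding}\label{sec:signed}

We now encode Algorithm~\ref{alg:ideal} in a cover problem. A \emph{network} $\N$
has \emph{nodes} $i$ with costs $b_i>0$ and \emph{links} $ij$ with capacities
$c_{ij}>0$. Its value is
\[
 \cov(\N)=\min_{0\le p\le1}\ \sum_ib_ip_i+\sum_{ij}c_{ij}(1-p_i-p_j)_+ .
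\]
By linear programming duality, this is the maximum of $\sum_{ij}f_{ij}$ over all
\emph{flows}, meaning vectors with $0\le f_{ij}\le c_{ij}$ and
$\sum_jf_{ij}\le b_i$. Vertices will identify each other through a standard hash
family.

\begin{lemma}\label{lem:colors}
For every $q\ge2$ there is an explicit list of $\poly(q,\log n)$ colorings
$V\to[q]$ in which any two vertices get equal colors in at most a $2/q$ fraction
of the colorings.
\end{lemma}

\begin{proof}
Take the least prime $p\ge q\lceil\log_2n\rceil$. View the bits of $v-1$ as a
polynomial over $\mathbb F_p$ and evaluate it at a uniform point. Then apply a
uniform map $z\mapsto((az+b)\bmod p)\bmod q$ with $a\ne0$~\cite{CW79}. Each step
causes a collision with probability at most $1/q$, and there are fewer than $p^3$
choices.
\end{proof}

\subsection{The Network}

Set
\[
 L=(\Delta+1)^{r+1},\qquad Y=12KL^2,\qquad q=J=Y^{T+1}.
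\]
Let $\chi_1,\dots,\chi_\Lambda$ be the colorings of Lemma~\ref{lem:colors}, and put
$C=J\Lambda$. For all $t\in[T]$, $v\in V$, and $k\in[W]$, the network has a
\emph{level node} $(t,v,k)$. Its intended value is $1$ if $\theta_k<y_v^t$, and $0$
otherwise.

\paragraph{The circuit.}
All other nodes are \emph{gates}. A gate has a set of input nodes, and its
\emph{target} is the maximum of $1-p_i$ over its inputs $i$, or $0$ if it has
none. On Boolean inputs this is NAND, so gates can implement any Boolean circuit,
including constants. For each triple $(t,\sigma,j)\in[T]\times[J]\times[\Lambda]$
we build one \emph{copy} of the following circuit. Every gate belongs to a vertex.
\begin{enumerate}[leftmargin=2em]
\item \emph{Reading the duals.} For $0\le\ell<K$, vertex $v$ has an \emph{enable
gate} $\en_{v,\ell}$ whose only input is $(t,v,\ell J+\sigma)$. Its intended value
indicates whether $\ell_v\le\ell$. The color $\chi_j(v)$ is stored in constant
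gates.

\item \emph{Broadcasting.} Suppose every vertex $u$ has a gate $g_u$, and let
$\omega\in[K]$. For every pair of nonnegative integers with
$\ell+\ell'=\omega-5$, give each $u$ a new \emph{sender} with inputs
$\en_{u,\ell'}$ and $g_u$. Give each $v$ a new \emph{receiver} whose inputs are
$\en_{v,\ell}$ and these senders at all $u$ joined to $v$ by an edge of $G$ of
weight $\omega/K$. The result at $v$ is the OR, over $\ell$, of the AND of
$\en_{v,\ell}$ and the corresponding receiver.

An edge $uv$ of weight $\omega/K$ lies in $H^{t,\sigma}$ exactly when
$\ell_u+\ell_v\le\omega-5$. So the intended result is the OR of $g_u$ over those
edges $uv$ of weight $\omega/K$ that lie in $H^{t,\sigma}$.

\item \emph{Gathering.} Every $u$ broadcasts the indicator vector of
$(\chi_j(u),\ell_u)$ for every $\omega$. From the results, $v$ forms a table of
bits, indexed by two colors and a reduced weight, that lists its edges in
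$H^{t,\sigma}$. In each of $r$ further rounds of broadcasts, $v$ replaces its table
by the OR of its own table and those of its neighbors in $H^{t,\sigma}$.

\item \emph{Responding.} Vertex $v$ reads its table as a graph on $[q]$ and applies
the circuit of Lemma~\ref{lem:local}(iii). It writes the resulting load and share
in unary, in $Q$ \emph{load gates} and $2Q$ \emph{share gates}. The load is
encoded by zeros and the share by ones.
\end{enumerate}
Given values for the nodes, we call the copy \emph{faithful at $v$} if all load
and share gates of $v$ are Boolean, exactly $Qa_v^{t,\sigma}$ of its load gates
are $0$, and exactly $Q\lambda_v^{t,\sigma}$ of its share gates are $1$.

The gates of a copy can be arranged in $D=\poly(K,\log q)=\poly(K)$ layers, in the
same way at all vertices, so that every gate comes after its inputs. Each vertex
has at most $Z=2^{\poly(K)}$ gates per copy. Senders feed only receivers, and all
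other gates feed only gates of their own vertex and copy. We give the level nodes
of phase $t$ \emph{depth} $i_t=(t-1)(D+1)$, and the layers of that phase depths
$i_t+1,\dots,i_t+D$.

\paragraph{Costs and links.}
Let $B=2Z+2\Delta+TW+1$, $\kappa_t=CB^{-i_t}$, and $\nu=B^{-T(D+1)}$. The network
$\N^-$ is defined as follows.
\begin{itemize}[leftmargin=2em]
\item A gate of depth $i$ has cost $B^{-i}$ and a link of capacity $2B^{-i}$ to
each of its inputs.
\item The level node $(t,v,k)$ has cost $\kappa_t(t+K\theta_k)$.
\item For every edge $e=uv$ and all $k,k'\ge1$ with $k+k'=w(e)W+1$, an
\emph{unfolding link} of capacity $\kappa_tt\eta$ joins $(t,u,k)$ and $(t,v,k')$.
This is the pattern of \cite{KLST01}.
\item A \emph{memory link} of capacity $\kappa_t/(CQ)$ joins each $(t,v,k)$ to each
load gate of $v$ in all phases before $t$.
\end{itemize}
The network $\N^+$ is obtained by adding $\nu$ to the cost of every share gate.

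\subsection{Analysis of the Network}

Let $p$ be any minimizer for either network. We show that $p$ follows
Algorithm~\ref{alg:ideal}, starting with the gates.

\begin{lemma}\label{lem:gates}
The value of every gate is at least its target. Equality holds for every gate that
is not a sender, and for every sender that feeds at most $\Delta$ receivers of
value less than $1$.
\end{lemma}

\begin{proof}
Consider a gate of depth $i$. Its cost lies in $[B^{-i},2B^{-i})$. If its value is
below its target, then some input link has a positive penalty, and raising the
value decreases the objective. If its value is above its target, lower it
slightly. The input links still have no penalty. The other penalties can grow
only on links whose other end has value less than $1$. These are at most
$Z+\Delta$ links to deeper gates and at most $TW$ memory links, with total capacity
at most $(2Z+2\Delta+TW)B^{-i-1}<B^{-i}$. Again the objective decreases.
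\end{proof}

A level node with $\theta_k$ close to $y_v^t$ may be fractional, and may then spoil
the copies that read it. Averaging over shifts limits this effect. Put
$d_t=Y^{t-T-2}$, so that $d_1=1/J=1/q$ and $d_t\le1/K$ for all $t\le T+1$.

\begin{lemma}[Tracking]\label{lem:tracking}
For all $t\in[T]$ and $v\in V$:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $p_{(t,v,k)}=0$ if $\theta_k-y_v^t>d_t$, and $p_{(t,v,k)}=1$ if
$\theta_k-y_v^t<-d_t$;
\item all but a $d_{t+1}/4$ fraction of the $C$ copies of phase $t$ are faithful at $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $t$ and write $y=y^t$.

\emph{Proof of (i).} Fix all variables other than the level nodes of phase $t$,
and divide the objective by $\kappa_t$. Up to a constant, it becomes
\begin{equation}\label{eq:block}
 \sum_{i=(t,v,k)}h_i(p_i)+t\eta\sum_{\text{unfolding links }ij}(1-p_i-p_j)_+ ,
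\end{equation}
where the piecewise linear function $h_i$ on $[0,1]$ collects the cost of $i$, its
memory links, and its links to enable gates.

The memory links from an earlier copy $(t',\sigma,j)$ contribute slopes in
$[-1/C,0]$. If that copy is faithful at $v$, they contribute exactly
$-a_v^{t',\sigma}/C$. By induction, the total slope of the memory links is within
$\sum_{t'<t}d_{t'+1}/4\le d_t/2$ of $-A_v^t$. The node feeds $\Lambda$ enable
gates, whose links contribute at most $2\Lambda/(CB)\le d_1/2$ in absolute value.
Therefore all slopes of $h_i$ are within $d_t$ of $t-A_v^t+K\theta_k$.

Call $\theta_k-y_v$ the \emph{offset} of $i$. Call $i$ \emph{high} if its offset
exceeds $d_t$, and \emph{low} if its offset is below $-d_t$. A high node has
$y_v<1$, and a low node has $y_v>0$. So \eqref{eq:kkt} gives
\begin{equation}\label{eq:slopes}
 \text{all slopes of $h_i$ are }>t\eta\xi_v\text{ if $i$ is high, and }
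 <t\eta\xi_v\text{ if $i$ is low.}
\end{equation}
Let $p'$ be $0$ on high nodes, $1$ on low nodes, and equal to $p$ elsewhere. We
claim that every unfolding link $ij$ of an edge $e$ satisfies
\begin{equation}\label{eq:link}
 (1-p_i'-p_j')_+-(1-p_i-p_j)_+\le\xi_e\bigl((p_i-p_i')+(p_j-p_j')\bigr).
\end{equation}
This is trivial if neither end is high or low. Otherwise, it suffices to show that
$\xi_e$ is a subgradient of $z\mapsto z_+$ at $z'=1-p_i'-p_j'$. The offsets of the
two ends sum to $w_y(e)$. If $z'>0$, then no end is low, so one is high; thus
$w_y(e)>0$ and $\xi_e=1$. If $z'<0$, then no end is high, so one is low; thus
$w_y(e)<0$ and $\xi_e=0$. If $z'=0$, every number in $[0,1]$ is a subgradient.
This proves \eqref{eq:link}.

Sum \eqref{eq:link} over all unfolding links. A node $i=(t,v,k)$ has at most one
such link for each edge at $v$. If $i$ is high, then $p_i-p_i'\ge0$ and its
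coefficient in the sum is at most $\xi_v$. If $i$ is low, its coefficient is
exactly $\xi_v$. Indeed, an edge $e$ at $v$ with $\xi_e>0$ has
$w(e)\ge y_v>\theta_k$, so $k\le w(e)W$ and $e$ has a link at $i$. Hence replacing
$p$ by $p'$ changes \eqref{eq:block} by at most
\[
 \sum_{i=(t,v,k)}\bigl(h_i(p_i')-h_i(p_i)+t\eta\xi_v(p_i-p_i')\bigr).
\]
By \eqref{eq:slopes}, this is negative unless $p'=p$. Since $p$ is a minimizer, (i)
follows.

\emph{Proof of (ii).} Fix a copy $(t,\sigma,j)$. If $\en_{u,\ell}$ has positive
value, then its level node has value less than $1$ by Lemma~\ref{lem:gates}. Part
(i) then gives $y_u\le\theta_{\ell J+\sigma}+d_t<(\ell+2)/K$. Consequently, for an
edge $e=uu'$ of weight $\omega/K$ and for $\ell+\ell'=\omega-5$,
\begin{equation}\label{eq:enabled}
 \text{if $\en_{u,\ell}$ and $\en_{u',\ell'}$ both have positive value, then }e\in H^t.
\end{equation}
A sender or receiver whose enable gate is $0$ has target $1$, and hence value $1$.
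By \eqref{eq:enabled} and Lemma~\ref{lem:kkt}, every other sender feeds at most
$\Delta$ receivers of value less than $1$. By Lemma~\ref{lem:gates}, every gate of
the copy therefore equals its target.

Call $u$ \emph{clear} if $|\theta_{\ell J+\sigma}-y_u|>d_t$ for all $\ell$. By (i),
the enable gates of a clear vertex have their intended values. Consider a receiver
whose enable gate is $1$. By \eqref{eq:enabled}, each sender that feeds it through
an edge outside $H^t$ has value $1$, and so does not affect it. It follows that a
broadcast has its intended result at $u$, provided that $u$ and its
$H^t$-neighbors are clear and the broadcast gate has its intended value at those
neighbors.

Let $S$ be the ball of radius $r+1$ around $v$ in $H^t$. It has at most $L$
vertices and does not depend on $\sigma$ or $j$. Suppose that its vertices are all
clear and have distinct colors. By induction on $i=0,\dots,r$, after $i$ of the $r$
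further rounds, every vertex within $H^t$-distance $r-i$ of $v$ has its intended
table. Since $H^{t,\sigma}\subseteq H^t$ and $\chi_j$ is injective on $S$, the
final table of $v$ is an isomorphic copy of the subgraph of $H^{t,\sigma}$
described in Lemma~\ref{lem:local}(ii). So the copy is faithful at $v$.

At most $2d_tW+1$ thresholds lie within $d_t$ of $y_u$, and each belongs to one
shift. By this and Lemma~\ref{lem:colors}, the fraction of pairs $(\sigma,j)$ that
violate our supposition is at most
\[
 L\left(2Kd_t+\frac1J\right)+\frac{L^2}q\le3KL^2d_t=\frac{d_{t+1}}4 .\qedhere
\]
\end{proof}

The output of the procedure can now be read from the two optimal values.

\begin{lemma}\label{lem:difference}
$\displaystyle\left|\frac{\cov(\N^+)-\cov(\N^-)}{\nu TCQ}-\mu_w(G)\right|\le\frac{6n}K$.
\end{lemma}

\begin{proof}
Let $p^\pm$ be minimizers for $\N^\pm$, and let $\Sigma(p)$ be the total value of
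all share gates. Evaluating each objective at the minimizer of the other gives
\[
 \nu\Sigma(p^+)\le\cov(\N^+)-\cov(\N^-)\le\nu\Sigma(p^-).
\]
A copy that is not faithful at $v$ contributes an error of at most $2Q$ at $v$. By
Lemma~\ref{lem:tracking}(ii), both numbers $\Sigma(p^\pm)/(TCQ)$ are thus within
$2n\cdot d_{T+1}/4\le n/K$ of $\Val$. Apply Lemma~\ref{lem:val}.
\end{proof}

\subsection{From Networks to Bipartite Graphs}

It remains to remove the costs and capacities. Tutte's gadget~\cite{Tut54} would
add new vertices for every edge of $G$, which we cannot afford. We instead let
edges share these vertices according to a second family of colorings.

\begin{proof}[Proof of Lemma~\ref{lem:signed}]
Multiply all costs and capacities by $2WK^3Q/\nu$, which makes them integers. The
denominator in Lemma~\ref{lem:difference} becomes an integer $s_0$ with
$\Lambda\le s_0\le2^{\poly(K)}\Lambda$. Let $\N$ be either scaled network.

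A link is \emph{internal} if its ends belong to the same vertex. Nodes and internal
links do not depend on $G$. Every other link is created by a single edge. A
\emph{slot} is a pair $(i,\omega)$ such that an edge of weight $\omega/K$ at the
vertex of $i$ would create a link at node $i$. All links in a slot lead to distinct
vertices and have the same capacity, which we call the capacity of the slot.

Each vertex has $TW$ level nodes and at most $TCZ$ gates. The only costs and
capacities that depend on $n$ are those of level nodes and unfolding links, and
they are proportional to $\Lambda$. So there is an integer $X=2^{\poly(K)}$,
independent of $n$, with two properties:
\begin{enumerate}[label=(\alph*),nosep]
\item at each vertex, the node costs, internal capacities, and slot capacities sum
to at most $X\Lambda$;
\item if node $i$ has a slot of capacity $c$, then $b_i\le Xc$.
\end{enumerate}

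Take the $\Lambda'$ colorings of Lemma~\ref{lem:colors} with $q'=K^2X^2$ colors.
For each such coloring $\chi$ we build a graph $G_\chi$. Every node $i$ has two
\emph{sides}, $0$ and $1$. Each side has the following vertices, called
\emph{ports}: $c$ private ports for each internal link of capacity $c$ at $i$,
ports indexed by $[c]\times[q']$ for each slot of capacity $c$ at $i$, and $b_i$
spare ports. Each side also has \emph{absorbers}, $b_i$ fewer than its ports, and
each absorber is adjacent to all ports of its side.

A link $ij$ of capacity $c$ becomes $c$ disjoint edges from side $0$ of $i$ to side
$1$ of $j$, and $c$ more from side $1$ of $i$ to side $0$ of $j$. An internal link
uses its private ports. If $i$ belongs to $u$ and $j$ belongs to $v\ne u$, then the
$z$-th edge joins port $(z,\chi(v))$ of the slot at $i$ to port $(z,\chi(u))$ of the
slot at $j$. The graph $G_\chi$ is bipartite: one class consists of the side-$0$
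ports and the side-$1$ absorbers. Let $o_\N$ be its number of absorbers.

\emph{Upper bound.} Some matching covers all absorbers, so some maximum matching
does. It uses at most $b_i$ link edges on each side of $i$. Giving each link half
the number of its matched edges therefore defines a flow. Hence
$\mu(G_\chi)\le o_\N+2\cov(\N)$.

\emph{Lower bound.} Fix a maximum flow $f$, and put value $f_{ij}/c_{ij}$ on every
edge of link $ij$. These values sum to $2\cov(\N)$. Only slot ports can carry more
than $1$. Consider one side of a slot of capacity $c$ at node $i$, and let
$g_v\in[0,1]$ be the value on the edges of its link to vertex $v$. Then
$\sum_vg_v\le b_i/c$.

For numbers in $[0,1]$ we have $(\sum_vg_v-1)_+\le\sum_{v<v'}g_vg_{v'}$. Indeed,
$\sum_{v<v'}g_vg_{v'}-\sum_vg_v+1$ is multilinear and nonnegative on Boolean
points. So the total overload on this side of the slot is at most
$c\sum g_vg_{v'}$, summed over pairs with $\chi(v)=\chi(v')$. Its average over
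$\chi$ is at most $b_i^2/(cq')\le Xb_i/q'$, by (b). Every node has two sides and at
most $K$ slots. By (a), the average total overload in $G_\chi$ is at most
\[
 2KX\cdot X\Lambda n/q'\le2s_0n/K .
\]
Decrease edge values until no port is overloaded; this loses at most the total
overload. The ports on a side of $i$ now carry at most $b_i$ in total, so their
unused capacity can saturate all absorbers of that side fractionally. In a
bipartite graph, the fractional and integral matching numbers agree. Thus the
average of $\mu(G_\chi)$ is at least $o_\N+2\cov(\N)-2s_0n/K$.

Let $\phi^\pm(G)$ be the disjoint union of the $\Lambda'$ graphs $G_\chi$ built from
$\N^\pm$. These maps are substitutions. Put $s=2\Lambda's_0$ and
$o=\Lambda'(o_{\N^+}-o_{\N^-})$. The two bounds add at most $n/K$ to the error in
Lemma~\ref{lem:difference}. By (a), the width is
$O(q'X\Lambda\Lambda')=O(q'X)\cdot s$. All parts of the construction are explicit,
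and $\Lambda,\Lambda'\le2^{\poly(K)}\polylog n$.
\end{proof}

\subsection{The Width Must Depend on \texorpdfstring{$n$}{n}}\label{sec:lower}

For bipartite inputs, unfolding has width independent of $n$. This is impossible
for general inputs, even without weights, and however the values are combined.

\begin{lemma}
Fix $k$, and take $k$ substitutions on $[n]$ of width at most $k$ with unweighted
bipartite images. There are unweighted graphs $G,G'$ with $\mu(G)\le n/3$ and
$\mu(G')\ge n/2-O_k(1)$ such that $\mu(\phi(G))=\mu(\phi(G'))$ for each of these
substitutions $\phi$.
\end{lemma}

\begin{proof}
Number the vertices inside every $\phi_v$. Color each pair $u<v$ by the list of
triples $(\phi_u,\phi_v,\phi_{uv})$, one for each substitution. There are $O_k(1)$
colors. By Ramsey's theorem, all but $O_k(1)$ vertices can be partitioned into
monochromatic sets $a_1<a_2<b_1<b_2<c_1<c_2$. On each set, let $G$ consist of the
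triangles $a_1b_1c_1$ and $a_2b_2c_2$, and let $G'$ be the hexagon
$a_1b_1c_1a_2b_2c_2$. On this set, $\phi(G)$ and $\phi(G')$ are $2$-lifts of the
same graph. Lifting and averaging show that a $2$-lift doubles the fractional
matching number. Both images are bipartite, so their matching numbers agree.
\end{proof}

\section{Dynamic Weight Reduction}\label{sec:dynamic}

We first give the gadget for Theorem~\ref{thm:near}. We then turn additive error
into relative error and prove both theorems together.

\subsection{A Gadget of Aspect Ratio \texorpdfstring{$1+\gamma$}{1+gamma}}

The following is a variant of the usual reduction to perfect matching.

\begin{lemma}\label{lem:near}
For $0<\gamma\le1/2$ there is a substitution $\psi$ of width $4K-2$, whose images
are simple graphs with weights in $[1/\gamma,1/\gamma+1]$, such that every
$K$-graph $G$ satisfies $\mu_w(\psi(G))=(2K-1)n/\gamma+2\mu_w(G)$.
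\end{lemma}

\begin{proof}
Replace $v$ by ports $v_1,\dots,v_K$ and $K-1$ absorbers adjacent to all of them.
An edge $uv$ of weight $\omega/K$ becomes $u_\omega v_\omega$. Take two copies of
this graph and join the two copies of each port. The images of an edge $e$ get
weight $1/\gamma+w(e)$, and all other edges get weight $1/\gamma$.

Using an MWM of $G$ in both copies extends to a perfect matching of the claimed
weight. Conversely, consider a matching with $k$ uncovered vertices. If it uses
$d>1$ edges of $G$ at $v$ in one copy, then it leaves at least $d-1$ absorbers of
$v$ uncovered in that copy. So discarding at most $k$ edges leaves a matching of
$G$ in each copy. The weight is therefore at most
$((2K-1)n-k/2)/\gamma+2\mu_w(G)+k$, and $1/(2\gamma)\ge1$.
\end{proof}

\subsection{From Additive to Relative Error}

Use either the pair $\phi^\pm$ with $\delta=1/(PK)$, or $\psi$ with
$\delta=\gamma/K^2$. For a $K$-graph on $N$ vertices, the optimal values of the
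images are at most $PsN$ and $2KN/\gamma$, respectively. Hence, in both cases,
\begin{equation}\label{eq:additive}
 \text{$(1\pm\delta)$-estimates for the images determine $\mu_w$ up to an additive $9N/K$.}
\end{equation}
We combine this with vertex sparsification, as in \cite{Kis22,BC26}, and with
Chen's value composition.

\begin{lemma}[{\cite[Lemma~2.3]{Che26a}}]\label{lem:composition}
Let $h=\lceil\log_2(20/\eps)\rceil$ and $\rho=\eps/(10(2h+1))$. There are
$2\lceil\log_2R\rceil+2$ fixed weight intervals, each with endpoint ratio at most
$80/\eps$, and a sign for each, with the following property. For any $G$ with
weights in $[1,R]$, restrict $G$ to each interval and take a
$(1\pm\rho)$-approximation of the MWM weight. The signed sum of these numbers is a
$(1\pm\eps)$-approximation of $\mu_w(G)$.
\end{lemma}

We call these restrictions \emph{windows}. Set $\zeta=\rho\eps/320$ and
$K=\lceil217/\zeta^2\rceil$. For every power of two $N$ with
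$2\le N\le12n/\zeta$, choose $\lceil c\zeta^{-1}\log_2n\rceil$ independent uniform
maps $\pi:V\to[N]$, where $c$ is a large constant.

Given a window $F$, scale its interval into $[\eps/80,1]$ and round the weights
down to multiples of $1/K$. Identify vertices according to $\pi$, delete loops, and
merge parallel edges of equal weight. This gives a $K$-graph $F/\pi$ on $[N]$. The
\emph{auxiliary graphs} of $G$ are the images of all graphs $F/\pi$ under the
chosen substitutions.

\begin{lemma}\label{lem:decode}
There is a fixed decoding rule such that, with probability at least $1-2n^{1-c}$
over the maps, the following holds for all $G$. Given any
$(1\pm\delta)$-approximations of the optimal values of the auxiliary graphs of $G$,
the rule returns a $(1\pm\eps)$-approximation of $\mu_w(G)$.
\end{lemma}

\begin{proof}
For a set $S\subseteq V$ of size $k\ge1$, let $N_S$ be the least power of two that
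is at least $6k/\zeta$. Expose a random map into $[N_S]$ one element of $S$ at a
time. Each element repeats an earlier image with conditional probability at most
$\zeta/6$. The probability of at least $j=\lceil\zeta k\rceil$ repeats is therefore
at most $\binom kj(\zeta/6)^j\le(e/6)^j\le2^{-\zeta k}$. All chosen maps into
$[N_S]$ have that many repeats with probability at most $n^{-ck}$. By a union
bound, with the stated probability every $S$ has a map $\pi$ into $[N_S]$ with
$|S|-|\pi(S)|\le\zeta|S|$. Assume this event.

Fix a scaled window $F$. For each map $\pi$ into $[N]$, take the estimate of
$\mu_w(F/\pi)$ from \eqref{eq:additive} and subtract $9N/K$. Let $z_F$ be the
maximum of these numbers and $0$. Every matching of $F/\pi$ lifts to a matching of
$F$, so $z_F\le\mu_w(F)$.

If $F$ is nonempty, let $S$ be the vertex set of an MWM of $F$. Then
$|S|\le160\mu_w(F)/\eps$. For the map $\pi$ provided by our event, deleting at most
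$\zeta|S|$ matching edges makes $\pi$ injective on the remaining endpoints.
Rounding loses at most $|S|/K$. Since $N_S\le12|S|/\zeta$,
\[
 z_F\ge\mu_w(F)-\zeta|S|-\frac{|S|}K-\frac{18N_S}K
 \ge\mu_w(F)-2\zeta|S|\ge(1-\rho)\mu_w(F).
\]
Undo the scaling and apply Lemma~\ref{lem:composition}.
\end{proof}

\subsection{Putting Everything Together}

For the explicit setting we need one more known result.

\begin{lemma}[{\cite[Corollary~4.14]{Che26a}}]\label{lem:degree}
In fully dynamic graphs of maximum degree $d$ and aspect ratio $\poly(n)$, an
explicit $(1-\eps)$-MWM can be maintained deterministically in
$\otilde(d\eps^{-3})$ amortized update time.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:near}]
Use $\phi^\pm$ for the first theorem and $\psi$ for the second. Since
$K=\poly(1/\eps)$, the accuracy $\delta$ is as claimed. Below, $\Gamma$ denotes a
bound of the form stated in the respective theorem. Such bounds are closed under
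products. There are at most $\Gamma$ auxiliary graphs, each with at most $\Gamma n$
vertices and $\Gamma(m+n)$ edges. We run the given algorithm on each.

An auxiliary edge is either permanent, or is present exactly when some edge of $G$
produces it. Each edge of $G$ produces a fixed set of at most $\Gamma$ auxiliary
edges. We store the producers of each auxiliary edge in balanced search trees. An
insertion in $G$ then causes at most $\Gamma$ insertions, and a deletion causes at
most $\Gamma$ deletions. In the value setting, we evaluate the rule of
Lemma~\ref{lem:decode} after every update, in time $\Gamma$. No step is amortized.

In the explicit setting, we choose one producer as the \emph{witness} of each
matched auxiliary edge that is not permanent. Let $G'\subseteq G$ be the set of
witnesses. Each auxiliary graph of $G'$ is a subgraph of the corresponding
auxiliary graph of $G$, and it contains the maintained matching. So the values of
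these matchings are $(1\pm\delta)$-approximations for the auxiliary graphs of both
$G$ and $G'$. Let $z$ be the number decoded from them. Applying
Lemma~\ref{lem:decode} to both graphs gives
\[
 (1-\eps)\mu_w(G)\le z\le(1+\eps)\mu_w(G').
\]
Thus $\mu_w(G')\ge(1-2\eps)\mu_w(G)$.

An edge of $G'$ at $v$ witnesses a matched edge that touches the gadget of $\pi(v)$
in some auxiliary graph. The degree of $G'$ is therefore at most the number of
auxiliary graphs times the largest width, which is at most $\Gamma$. A change in an
auxiliary matching affects one witness, and deleting an edge of $G$ forces us to
replace at most $\Gamma$ witnesses. We pass the resulting changes of $G'$,
deletions first, to the algorithm of Lemma~\ref{lem:degree}. This costs an amortized
$\Gamma$ per change and yields a $(1-3\eps)$-MWM of $G$. The at most $\Gamma n$
initial edges of $G'$ are charged to initialization. Replacing $\eps$ by $\eps/3$
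completes the proof.
\end{proof}

\subsection{Applications}\label{sec:apps}

\begin{lemma}[\cite{BKS23}]\label{lem:bks}
For every fixed $\delta>0$, randomized algorithms achieve the following with high
probability on unweighted graphs.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item Maintain a $(1\pm\delta)$-approximation of $\mu$ under fully dynamic adaptive
updates, in $m^{1/2-\Omega_\delta(1)}$ worst-case update time.
\item Estimate $\mu$ within $\delta n$ in time $n^{2-\Omega_\delta(1)}$, given
access to the adjacency matrix.
\end{enumerate}
\end{lemma}

\begin{corollary}
For every fixed $\eps>0$, a $(1\pm\eps)$-approximation of $\mu_w(G)$ can be
maintained in a fully dynamic general graph of aspect ratio $\poly(n)$ in
$(m+n)^{1/2-\Omega_\eps(1)}$ worst-case update time. The algorithm is correct with
high probability against an adaptive adversary.
\end{corollary}

\begin{proof}
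Use Lemma~\ref{lem:bks}(i) in Theorem~\ref{thm:main}. For fixed $\eps$, the accuracy
$\delta$ is a constant and $\Gamma=\polylog n$, so the overhead is absorbed in the
exponent. Pad each auxiliary graph to at least $n$ vertices, and take a union bound
over the $\polylog n$ instances.
\end{proof}

\begin{corollary}
Fix $\eps>0$. Given query access to the weight matrix of a general graph with
weights in $[0,1]$, one can estimate $\mu_w(G)$ within $\eps n$, with high
probability, in time $n^{2-\Omega_\eps(1)}$.
\end{corollary}

\begin{proof}
Assume $\eps\le1/2$ and let $K=\lceil10/\eps\rceil$. Round weights down to multiples
of $1/K$ and discard zeros, which loses at most $n/K$. The graphs $\phi^\pm(G)$ have
at most $Psn=n\polylog n$ vertices. An adjacency query to either graph takes at most
one query to $G$ and $\polylog n$ time. Apply Lemma~\ref{lem:bks}(ii) to both with
$\delta=1/(PK)$. By Lemma~\ref{lem:signed}, the total error is at most $10n/K$.
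\end{proof}

\appendix
\section{A Local Rule for Bounded-Degree Graphs}\label{app:local}

We apply an exponential penalty method in the style of \cite{AK09} to the degree
constraints and the small odd-set constraints.

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Write $n=|V(H)|$. We impose constraints $x(F)\le b_F$ of two kinds. Either $F$ is the
set of edges at a vertex and $b_F=1$, or $F$ is the set of edges inside a connected
odd set $S$ with $3\le|S|\le K$ and $b_F=(|S|-1)/2$. Each constraint has at most
$K\Delta$ edges. A connected set of at most $K$ vertices is the vertex set of a walk
of length at most $2K$, so there are at most $n(\Delta+1)^{2K}$ constraints.

If $x\ge0$ satisfies these constraints, then $(1-1/K)x\in\M_H$ by Edmonds' theorem.
Indeed, the inequality for a small disconnected odd set follows from the inequality
for one odd component and the degree constraints on the rest. For $|S|>K$, the
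degree constraints suffice, since $(1-1/K)|S|/2\le(|S|-1)/2$.

\emph{The rule.} Put
\[
 \beta=1+\frac1{4K^2\Delta},\qquad\alpha=\frac1{16K^4\Delta^2},\qquad
 \tau=\frac\alpha{\ln\beta}\le\frac1{2K^2\Delta}.
\]
The \emph{price} of a constraint is
$\pr(F)=\beta^{(x(F)-b_F)/\alpha}=\exp((x(F)-b_F)/\tau)$. The price of an edge is
$\pr(e)=\sum_{F\ni e}\pr(F)$. Start from $x=0$ and run $I=2K/\alpha$ synchronous
rounds. In a round, increase $x_e$ by $\alpha$ if $\pr(e)<c_e-1/K$, and decrease it
by $\alpha$ if $\pr(e)>c_e+1/K$ and $x_e>0$. Output $(1-1/K)x$.

\emph{Feasibility.} Each $x_e$ remains a nonnegative multiple of $\alpha$. Along the
line segment traversed in one round, every price changes by a factor of at most
$\beta^{K\Delta}\le\exp(1/(4K))$. If an edge of $F$ increases, then $\pr(F)<1-1/K$
before the round, and so $\pr(F)<1$ after it. Hence all constraints hold throughout.

\emph{Approximation.} The function $\Phi(x)=c^\top x-\tau\sum_F\pr(F)$ is concave,
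with partial derivatives $c_e-\pr(e)$. For an edge that moves, this derivative
exceeds $1/K$ in absolute value at the start of the round. Since $c_e\le1$, the
bound on price changes shows that it keeps its sign and at least half its magnitude
along the segment. The round therefore increases $\Phi$ by at least
$\frac\alpha2\Sigma$, where $\Sigma$ is the sum of $|c_e-\pr(e)|$ over the moving
edges at the start of the round.

Let $x^*$ be $1-1/K$ times the indicator vector of an MWM. An edge that does not move
either has $|c_e-\pr(e)|\le1/K$, or has $x_e=0$ and $c_e<\pr(e)$. Since
$\sum_e(x_e^*+x_e)\le n$, concavity gives
\[
 \Phi(x^*)-\Phi(x)\le\sum_e(c_e-\pr(e))(x_e^*-x_e)\le\Sigma+n/K .
\]
So after a round, the quantity $\Phi(x^*)-\Phi(x)-n/K$ is at most $1-\alpha/2$ times
its previous value.

At both $0$ and $x^*$, every constraint has slack at least $1/K$, and hence price at
most $\exp(-2K\Delta)\le(\Delta+1)^{-2K}$. Therefore $\Phi(0)\ge-n/K$ and
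$\mu_c(H)-3n/(2K)\le\Phi(x^*)\le n/2$. After $I$ rounds,
\[
 c^\top x\ge\Phi(x)\ge\Phi(x^*)-\frac nK-\frac n2\exp(-K)\ge\mu_c(H)-\frac{7n}{2K}.
\]
The final scaling loses at most $n/(2K)$. The output consists of multiples of
$\alpha/K$, so (i) holds with $Q=2K^2/\alpha$.

\emph{Locality and depth.} The rule does not use vertex names. An update of $x_e$
inspects only edges whose endpoints are within distance $K$ of $e$. This gives (ii)
with $r=KI+1$.

On the vertex set $[q]$ there are at most $(q+1)^K$ candidate constraints, and each
can be tested for presence in depth $\poly(K)$. The exponents $(x(F)-b_F)/\alpha$
are integers in $[-K/\alpha,0]$. After clearing a common denominator, all constraint
prices are thus integers with $\poly(K)$ bits. A round consists of table lookups,
comparisons, and sums of at most $(qK)^{O(K)}$ such integers. With balanced trees of
adders, it has depth $\poly(K,\log q)$. There are $I=\poly(K)$ rounds, which proves
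(iii).
\end{proof}

\end{document}
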